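\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\PSL}{\mathrm{PSL}(2,\C)}
\newcommand{\PSLR}{\mathrm{PSL}(2,\R)}
\newcommand{\SL}{\mathrm{SL}(2,\C)}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step #1: #2.}}

\title{Uniformization of positive complex metrics beyond Bers Theorem}
\author{Claude}
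\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonsante and El Emam proved that a positive complex metric on a closed surface of genus at least two is conformal to one of curvature $-1$ with quasi-Fuchsian monodromy. We show that the monodromies of positive complex metrics of curvature $-1$ are exactly the non-elementary representations that lift to $\SL$, and that each of them occurs in every homotopy class of positive complex metrics. We prove that the uniformizing metric is unique in Riemannian conformal classes, while other conformal classes contain infinitely many. Finally, two oppositely oriented projective structures with the same quasi-Fuchsian holonomy always come from a complex metric, and this fails for some other holonomies.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $S$ is a closed oriented surface of genus $\mathtt g\ge2$, and $\Gamma=\pi_1(S)$. By the classical Uniformization Theorem, each conformal class of Riemannian metrics on $S$ contains exactly one metric of curvature $-1$, and the holonomies of these metrics are the Fuchsian representations.

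Bonsante and El Emam \cite{BE} extended the existence part of this picture to \emph{positive complex metrics}, a class of non-degenerate symmetric bilinear forms on $\C TS$ that we recall in Section \ref{sec:metrics}. We write $CM^+(S)$ for the space of these metrics and $CM^+_{-1}(S)$ for those of constant curvature $-1$. A metric in $CM^+_{-1}(S)$ is induced by an equivariant immersion of $\widetilde S$ into the space $\CP\times\CP\setminus\Delta$ of oriented geodesics of $\Hyp^3$, so it has a monodromy $\Gamma\to\PSL$. The following is one of the main results of El Emam's thesis.

\begin{Theorem*}[{\cite[Section 8.3]{E}, \cite{BE}}]
Every $g\in CM^+(S)$ has a multiple $f\cdot g$, with $f\colon S\to\C^*$ smooth, of curvature $-1$ and with quasi-Fuchsian monodromy. It is obtained from Bers Simultaneous Uniformization Theorem, and the metrics obtained in this way form a connected component of $CM^+_{-1}(S)$.
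\end{Theorem*}

These metrics are now called \emph{Bers metrics}. The theorem describes one component of $CM^+_{-1}(S)$ and leaves open three questions.
\begin{itemize}
\item Which representations occur as monodromies on the whole of $CM^+_{-1}(S)$?
\item Is the Bers metric the only metric of curvature $-1$ in its conformal class?
\item A metric in $CM^+_{-1}(S)$ gives two projective structures with opposite orientations and equal holonomy. Does every such pair arise?
\end{itemize}

\subsection{Monodromy}
The connected components of $CM^+(S)$ are classified by a \emph{winding class} $w(g)\in H^1(S,\Z)$, which vanishes on Bers metrics. Our main result extends the range of the uniformization from quasi-Fuchsian representations to the largest possible set, and does so in every component.

\begin{mainthm}\label{thm:A}
Let $\rho\colon\Gamma\to\PSL$ be a representation and let $a\in H^1(S,\Z)$. There exists $g\in CM^+_{-1}(S)$ with monodromy $\rho$ and $w(g)=a$ if and only if $\rho$ is non-elementary and lifts to $\SL$. In that case there are infinitely many such metrics, pairwise non-isotopic.
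\end{mainthm}

Thus any positive complex metric can be deformed, through positive complex metrics, to a metric of curvature $-1$ with any prescribed non-elementary liftable monodromy. In particular $CM^+_{-1}(S)$ has infinitely many connected components, and the monodromy need not be discrete or faithful.

\subsection{Uniqueness}
We call a conformal class \emph{Riemannian} if it contains a Riemannian metric. Conformal factors are always allowed to be complex.

\begin{mainthm}\label{thm:B}
\leavevmode
\begin{enumerate}
\item In a Riemannian conformal class, the only complex metric of curvature $-1$ is the hyperbolic metric.
\item Every Riemannian conformal class is a $C^\infty$ limit of conformal classes containing at least two metrics of curvature $-1$.
\item In every genus, some Riemannian conformal class is a $C^\infty$ limit of conformal classes containing infinitely many metrics of curvature $-1$. These metrics have winding class zero and pairwise non-conjugate Fuchsian monodromies.
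\end{enumerate}
\end{mainthm}

So uniqueness fails even among metrics with quasi-Fuchsian monodromy. In analytic terms, there are Bers metrics $g_B$ for which the Liouville equation $\Delta_{g_B}u=e^{2u}-1$ has infinitely many smooth solutions $u\colon S\to\C$, distinct modulo $\pi i\Z$. A conformal class never contains uncountably many metrics of curvature $-1$ (Remark \ref{rmk:countable}).

\subsection{Pairs of projective structures}
A pair of marked projective structures on $S$, with opposite orientations and equal holonomy, is \emph{realized} if it is the pair determined by some $g\in CM^+_{-1}(S)$. In view of Theorem \ref{thm:A} one might expect all pairs to be realized. This is not so.

\begin{mainthm}\label{thm:C}
\leavevmode
\begin{enumerate}
\item Every pair with quasi-Fuchsian holonomy is realized.
\item In every genus there is a pair, with holonomy onto a Schottky group, that is not realized.
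\end{enumerate}
\end{mainthm}

We do not have a criterion that decides which pairs are realized for a general holonomy, and we do not classify the components of $CM^+_{-1}(S)$.

\subsection{Earlier work and methods}
To our knowledge, the work on $CM^+_{-1}(S)$ that followed \cite{BE,E} has been concerned with the Bers component; see \cite[Section 2]{ES2} for a recent account. The closest result to Theorem \ref{thm:B} is due to El Emam and Sagman \cite[Theorem D]{ES1}: an open dense set of Bers metrics is infinitesimally rigid in its conformal class.

The condition on $\rho$ in Theorem \ref{thm:A} is the one that Gallo, Kapovich and Marden \cite{GKM} found for a single projective structure. Pairs of projective structures with equal holonomy were studied by Baba \cite{Ba1,Ba2}. A complex metric requires more, namely that the two developing maps take different values at each point, and Theorem \ref{thm:C} shows that this is a real constraint.

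Our proof of Theorem \ref{thm:A} starts from the pants decomposition of \cite{GKM}, as corrected by Le Fils \cite{LF}. We also borrow from \cite{GKM} the use of high powers of Dehn twists and the plan of joining Schottky pieces by cylinders. What we add is a reduction to one curve in a prescribed homology class, and a gluing that keeps the two developing maps apart and controls $w(g)$.

For Theorem \ref{thm:B} we use projective structures with real holonomy. These are known to give real solutions of the Liouville equation that blow up along curves; see Takhtajan \cite{Tak}, who also discusses the classical work of Smirnov on four singular points. We remove the singularities by sliding one developing map with respect to the other. The related idea of avoiding a singularity of a symmetric metric along a complex path appears in \cite{W}.

Section \ref{sec:metrics} fixes the notation. Theorem \ref{thm:A} is proved in Sections \ref{sec:schottky} and \ref{sec:monodromy}, Theorem \ref{thm:B} in Section \ref{sec:uniqueness}, and Theorem \ref{thm:C} in Section \ref{sec:pairs}.

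\section{Positive complex metrics and their winding class}\label{sec:metrics}

A complex metric is a smooth field of non-degenerate symmetric $\C$-bilinear forms on $\C TS$. It is \emph{positive} if at each point its two isotropic lines lie in different components of $\mathbb P(\C T_pS)\setminus\mathbb P(T_pS)$. Fix a Riemannian metric $\lambda_0|dz|^2$ on $S$. The positive complex metrics are then exactly the tensors
\begin{equation}\label{eq:normal}
g=A\,\lambda_0\,(dz+\mu_1d\bar z)(d\bar z+\overline{\mu_2}\,dz),
\end{equation}
where $A\colon S\to\C^*$ is smooth and $\mu_1,\mu_2$ are smooth Beltrami differentials with $|\mu_j|<1$. The triple $(A,\mu_1,\mu_2)$ is determined by $g$. The conformal class of $g$ amounts to the pair $(J_1,J_2)$ of complex structures defined by $\mu_1,\mu_2$, and it is Riemannian when $J_1=J_2$.

\begin{Def}
The \emph{winding class} $w(g)\in H^1(S,\Z)$ is the homotopy class of $A\colon S\to\C^*$.
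\end{Def}

Since the set of pairs $(\mu_1,\mu_2)$ is convex, $w$ induces a bijection $\pi_0(CM^+(S))\to H^1(S,\Z)$. By \eqref{eq:normal}, $g(v,v)\neq0$ for every real vector $v\ne0$. Scaling $\mu_1,\mu_2$ to zero shows that, for an immersed loop $c$, the integer $w(g)(c)$ is the winding number of $g(\dot c,\dot c)$ around $0$.

\begin{Def}
A \emph{developing pair} for $\rho\colon\Gamma\to\PSL$ consists of two $\rho$-equivariant local diffeomorphisms $f_1,f_2\colon\widetilde S\to\CP$, with $f_1$ preserving and $f_2$ reversing the orientation, such that $f_1(x)\neq f_2(x)$ for all $x\in\widetilde S$.
\end{Def}

\begin{Theorem}[{\cite[Section 8.1]{E}, \cite{BE}}]\label{thm:pairs}
The elements of $CM^+_{-1}(S)$ are exactly the metrics
\begin{equation}\label{eq:metric}
g=-\frac{4\,df_1\,df_2}{(f_1-f_2)^2},
\end{equation}
where $(f_1,f_2)$ is a developing pair. The pair is unique up to $\PSL$. The map $f_1$ is $J_1$-holomorphic and $f_2$ is $J_2$-antiholomorphic.
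\end{Theorem}

The monodromy of $g$ is the conjugacy class of $\rho$. Bers metrics are those for which $\rho$ is quasi-Fuchsian and $f_1,f_2$ are diffeomorphisms onto the two components of its domain of discontinuity.

The holonomy of a projective structure on $S$ is non-elementary and lifts to $\SL$ \cite[Sections 1.3 and 1.6]{GKM}. Applied to $f_1$, this gives the ``only if'' part of Theorem \ref{thm:A}.

\section{Curves with Schottky complement}\label{sec:schottky}

A representation of a finitely generated free group is \emph{Schottky} if it is an isomorphism onto a Schottky group. By Maskit's characterization \cite{M}, this holds if and only if its orbit maps into $\Hyp^3$ are quasi-isometric embeddings. We say that a multicurve $C\subset S$ is \emph{$\rho$-Schottky} if $\rho$ is Schottky on the fundamental group of each component of $S\setminus C$.

\begin{Theorem}[{\cite[Part A]{GKM}, \cite{LF}}]\label{thm:GKM}
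If $\rho\colon\Gamma\to\PSL$ is non-elementary and lifts to $\SL$, then $S$ has a $\rho$-Schottky pants decomposition.
\end{Theorem}

Le Fils showed that the only non-elementary representations without such a decomposition are the pentagon representations in genus two, and these do not lift. The aim of this section is the following refinement.

\begin{Prop}\label{prop:curve}
Let $\rho$ be as in Theorem \ref{thm:GKM}. Every primitive class in $H_1(S,\Z)$ is represented by a $\rho$-Schottky simple closed curve.
\end{Prop}

\begin{Lemma}\label{lem:twist}
Let $C$ be a $\rho$-Schottky multicurve and let $T$ be the product of the left Dehn twists about its components. Let $e$ be a simple closed curve that meets every component of $C$ essentially. Then $T^n(e)$ is $\rho$-Schottky for all large $n$.
\end{Lemma}

\begin{proof}
Fix a hyperbolic metric on $S$ and take $C$ and $e$ geodesic, with preimages $\widetilde C,\widetilde e\subset\Hyp^2$. We call \emph{pieces} the closures of the components of $\Hyp^2\setminus\widetilde C$. Choose a continuous $\rho$-equivariant map $\Psi\colon\Hyp^2\to\Hyp^3$. The pieces are convex, have cocompact stabilizers and fall into finitely many orbits. By hypothesis, $\Psi$ is therefore a quasi-isometric embedding on each piece, with the same constants for all of them.

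Let $V$ be a component of $\Hyp^2\setminus\widetilde e$, with stabilizer $\Gamma_V$, and fix $o\in V\setminus\widetilde C$. We take the image of $o$ as base point, outside the support of $T$. We must show that $\rho\circ T_*^n$ is Schottky on $\Gamma_V$. Let $\gamma\in\Gamma_V$. Below, \emph{uniform} means independent of $\gamma$ and $n$.

\step{1}{the angles}
The segment $[o,\gamma o]$ lies in $V$, and it crosses $\widetilde C$ at angles uniformly bounded below. Suppose not. The endpoints of these segments stay at a fixed positive distance from $\widetilde C$. Hence suitable translates of segments with smaller and smaller angles would converge to a whole line of $\widetilde C$. That line crosses $\widetilde e$ transversally, so the segments would eventually cross $\widetilde e$, which is impossible.

\step{2}{the twisted path}
The lines of $\widetilde C$ cut $[o,\gamma o]$ into finitely many segments. The twist $T^n$ inserts $n$ turns along $C$ at each crossing. So $o$ is joined to $T^n_*(\gamma)o$ by a path
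\[
p=\sigma_0\,\tau_1\,\sigma_1\cdots\tau_m\,\sigma_m ,
\]
where the $\sigma_i$ are $\Gamma$-translates of those segments and each $\tau_i$ is a segment in $\widetilde C$. If $\ell$ is the length of the shortest component of $C$, each $\tau_i$ has length at least $n\ell$. Put $p_i=\tau_i\sigma_i\tau_{i+1}$, with $\tau_0$ and $\tau_{m+1}$ trivial. Each $p_i$ lies in a single piece.

We claim that the length of $p_i$ exceeds the distance between its endpoints by a uniformly bounded amount. For $i\in\{0,m\}$ this follows at once from Step 1. Otherwise $\tau_i$ and $\tau_{i+1}$ lie on distinct lines of $\widetilde C$, whose distance $D$ is uniformly bounded below. The orthogonal projection of either line to the other then has uniformly bounded diameter. Together with Step 1, this shows that the endpoints of $\sigma_i$ are uniformly close to the feet of the common perpendicular. So it suffices to treat a path with two right angles and sides $x,D,y$. The distance $D'$ between its endpoints satisfies
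\[
\cosh D'\ge\cosh D\cosh x\cosh y-\sinh x\sinh y\ge(\cosh D-1)\cosh x\cosh y ,
\]
and the claim follows. The same bound then holds for all subpaths of $p_i$.

\step{3}{conclusion}
By Step 2, each $\Psi\circ p_i$ is a quasi-geodesic with uniform constants. Every subpath of $p$ of length at most $n\ell$ lies in some $p_i$. For large $n$, the local-to-global principle for quasi-geodesics \cite[Chapter 3]{CDP} gives $c,c'>0$, independent of $\gamma$, such that
\[
d\big(\Psi(o),\rho(T_*^n\gamma)\Psi(o)\big)\ge c\cdot\mathrm{length}(p)-c'\ge c\cdot d(o,\gamma o)-c'.
\]
Since $\Gamma_V$ acts cocompactly on the convex set $\overline V$, the representation $\rho\circ T^n_*$ is Schottky on $\Gamma_V$. There are at most two orbits of components $V$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curve}]
There are pseudo-Anosov maps acting trivially on homology \cite{Th}. A high power of such a map sends any essential simple closed curve to a homologous one that meets finitely many given essential curves essentially.

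Let $C$ be a pants decomposition as in Theorem \ref{thm:GKM}, and choose a separating curve meeting all its components essentially. Lemma \ref{lem:twist} produces a separating $\rho$-Schottky curve $c$. Now choose a simple closed curve $e$ in the given class that meets $c$ essentially. By Lemma \ref{lem:twist} again, $T_c^n(e)$ is $\rho$-Schottky for large $n$. It is homologous to $e$ because $c$ is separating.
\end{proof}

\section{Prescribing the monodromy and the winding class}\label{sec:monodromy}

Let $\rho$ be non-elementary and liftable, and let $a\in H^1(S,\Z)$. By Proposition \ref{prop:curve} there is a non-separating $\rho$-Schottky curve $d$ such that $a$ is an integer multiple of its Poincar\'e dual $d^*$. Let $F$ be the compact surface obtained by cutting $S$ along $d$. We first construct a developing pair on the interior of $F$, and then join the two ends.

\subsection{A developing pair on the complement of the curve}

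Write $S=\Hyp/\Gamma$, where $\Hyp$ is the upper half-plane and $\Gamma<\PSLR$. We may assume that $d$ is geodesic and that $i\R_+$ is a lift of $d$, with stabilizer generated by $\delta_0(z)=e^lz$, $l>0$. The lifts of $d$ cut $\Hyp$ into regions. Let $U$ be the region adjacent to $i\R_+$ on the left, and let $\beta U$, with $\beta\in\Gamma$, be the one on the right. The stabilizer $\Gamma_F$ of $U$ is the fundamental group of $F$. The elements $\delta_0$ and $\delta_1=\beta^{-1}\delta_0\beta$ represent the two boundary components of $F$, and they are homologous in $F$.

Let $\Omega_0$ be the domain of discontinuity of $\Gamma_F$. We identify $F$ with $(\Omega_0\cap\overline{\Hyp})/\Gamma_F$, so that $\Omega_0/\Gamma_F$ is the double of $F$. The two boundary components lift to the intervals $I_0=(0,\infty)$ and $I_1=\beta^{-1}(-\infty,0)$, which are preserved by $\delta_0$ and $\delta_1$ respectively.

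By a \emph{conjugacy} we mean a quasiconformal homeomorphism $h$ of $\CP$ that is a diffeomorphism on $\Omega_0$ and satisfies $h\circ\gamma=\rho(\gamma)\circ h$ for all $\gamma\in\Gamma_F$. Conjugacies exist. Indeed, every free basis of a Schottky group pairs the boundary curves of some fundamental domain \cite{Ch}, and a diffeomorphism between two such domains that respects the pairings extends equivariantly to a conjugacy.

Let $\zeta_j$ be a M\"obius coordinate in which $\rho(\delta_j)$ has repelling fixed point $0$ and attracting fixed point $\infty$. For $x\in I_j$, set
\[
L_j(h)=\int_{h([x,\delta_jx])}\frac{d\zeta_j}{\zeta_j}\qquad(j=0,1).
\]
Then $\operatorname{Re}L_j(h)>0$, and $\rho(\delta_j)$ is multiplication by $e^{L_j(h)}$ in the coordinate $\zeta_j$.

We will also use the following deformation. Solving the Beltrami equation with $r$ times the Beltrami coefficient of $h$ gives a path $h_r$, $r\in[0,1]$, which we normalize so that $h_0=\mathrm{id}$ and $h_1=h$. Each $h_r$ is a conjugacy for a Schottky representation $\rho_r$ of $\Gamma_F$. The path is continuous in $C^0(\CP)$ and in $C^\infty_{\mathrm{loc}}(\Omega_0)$ \cite{AB,EaS}.

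\begin{Lemma}\label{lem:length}
There is a conjugacy $h$ with $L_0(h)=L_1(h)$.
\end{Lemma}

\begin{proof}
Start with any conjugacy $h$ and a lift $\hat\rho\colon\Gamma\to\SL$ of $\rho$. As $\Gamma_F$ is free, the path $\rho_r$ has a continuous lift $\hat\rho_r$ ending at $\hat\rho|_{\Gamma_F}$. By continuity there are signs $\epsilon_j$, independent of $r$, such that
\[
\operatorname{tr}\hat\rho_r(\delta_j)=2\epsilon_j\cosh\big(L_j(h_r)/2\big).
\]
The Fuchsian group $\Gamma$ also has a lift to $\SL$, in which $\delta_0$ and $\delta_1$ have equal traces. On $\Gamma_F$ this lift differs from $\hat\rho_0$ by a homomorphism $\Gamma_F\to\{\pm1\}$, which takes the same value on the homologous elements $\delta_0$ and $\delta_1$. Since $L_0(h_0)=L_1(h_0)=l$, we get $\epsilon_0=\epsilon_1$. At $r=1$ the two traces are equal, because $\delta_0$ and $\delta_1$ are conjugate in $\Gamma$. Hence $\cosh(L_0(h)/2)=\cosh(L_1(h)/2)$. Both real parts are positive, so $L_1(h)-L_0(h)\in4\pi i\Z$.

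Take an essential simple arc in $F$ with both endpoints on the boundary component covered by $I_1$. Its double lifts to a family of disjoint closed curves in $\Omega_0$. These can be taken to be round circles orthogonal to $\RP$, each meeting two distinct translates of $I_1$ once. The Dehn twist about the double lifts to a quasiconformal homeomorphism $\tau$ of $\CP$ that commutes with $\Gamma_F$ and is supported in thin annuli around these circles.

The map $\tau$ is the identity on $I_0$. A fundamental segment of $I_1$ crosses exactly two of the circles. Both separate the fixed points of $\delta_1$, and both are crossed from the repelling side to the attracting side. So $\tau$ adds to the segment two turns in the same direction. Replacing $h$ by $h\circ\tau^{\pm1}$ therefore changes $L_1$ by $4\pi i$ in either direction and leaves $L_0$ unchanged. We conclude by iterating.
\end{proof}

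Fix such an $h$ and put $L=L_0(h)=L_1(h)$. After conjugating $\rho$, we may assume that $\rho(\delta_0)(z)=e^Lz$. On the interior $\Hyp/\Gamma_F$ of $F$ we have the developing pair
\begin{equation}\label{eq:pairF}
z\longmapsto\big(h(z),h(\bar z)\big).
\end{equation}
Its two components become equal along $\partial F$, so it has to be modified there.

\subsection{Joining the two ends}

Let $E(s,t)=\exp(Lt-2\pi is)$. This is an orientation-preserving diffeomorphism $\R/\Z\times\R\to\C^*$. We call \emph{chart} any diffeomorphism $\R/\Z\times\R\to\C^*$ of the form $\Phi=e^{\theta}E$, where $\theta$ is smooth and $1$-periodic in both variables. Charts are the lifts of those diffeomorphisms $\R^2/\Z^2\to\C^*/\langle e^L\rangle$ that are homotopic to the one induced by $E$.

Any two charts are joined by a smooth path of charts. Indeed, homotopic diffeomorphisms of tori are isotopic, and two lifts of the same diffeomorphism differ by a translation in $t$.

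Let $h'=\rho(\beta)\circ h\circ\beta^{-1}$, and for small $|s|$ define
\[
\Phi_-(s,t)=h\big(e^{lt-2\pi is}\big),\qquad\Phi_+(s,t)=h'\big(-e^{lt-2\pi is}\big).
\]
Both $h$ and $h'$ are homeomorphisms of $\C^*$ that conjugate $\delta_0$ to $\rho(\delta_0)$. So $\Phi_\pm$ induce smooth orientation-preserving embeddings of an annulus into the torus $\C^*/\langle e^L\rangle$. By Lemma \ref{lem:length}, the core has period $L$ in both cases. These embeddings extend to diffeomorphisms of tori. After Dehn twists in the complementary annulus, we may assume that the period in the $s$ direction is $-2\pi i$. Thus, for some $\varepsilon\in(0,1/4)$, the restrictions of $\Phi_\pm$ to $\{|s|<\varepsilon\}$ extend to charts, which we denote in the same way.

Near the first boundary component of $F$, the pair \eqref{eq:pairF} reads
\[
\big(\Phi_-(s,t),\Phi_-(-s,t)\big),\qquad-\varepsilon<s<0.
\]
Near the second one, after translating by $\beta$, it reads
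\[
\big(\Phi_+(s,t),\Phi_+(-s,t)\big),\qquad0<s<\varepsilon.
\]

\begin{Prop}\label{prop:glue}
There is a metric $g_0\in CM^+_{-1}(S)$ with monodromy $\rho$ and $w(g_0)\in\Z d^*$. Moreover, on a lift of some annulus $\{|s|<\eta\}\times\R/\Z$ with core homotopic to $d$, its developing pair is
\begin{equation}\label{eq:model}
\big(E(s,t+1),\,E(-s,t)\big).
\end{equation}
\end{Prop}

\begin{proof}
Choose a smooth path of charts $\Phi_r$, $r\in\R$, equal to $\Phi_-$ for $r\le1/4$, to $E$ for $3/4\le r\le5/4$, and to $\Phi_+$ for $r\ge7/4$. For a positive integer $N$, join the two boundary components of $F$ by the cylinder $[0,2N]\times\R/\Z$, using the coordinate $t$ on both. The fundamental group of the resulting closed surface is the HNN extension of $\Gamma_F$ with stable letter $\beta$, which is $\Gamma$. We identify this surface with $S$ accordingly.

The cylinder and the two collars form an annulus $(-\varepsilon,2N+\varepsilon)\times\R/\Z$. Let $b(s)$ be a smooth function with compact support in $(-\varepsilon,2N+\varepsilon)$ and equal to $1$ on $[0,2N]$. On the universal cover of the annulus, define
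\[
f_1(s,t)=\Phi_{s/N}\big(s,\,t+b(s)\big),\qquad f_2(s,t)=\Phi_{s/N}(-s,\,t).
\]
These maps are equivariant under $\delta_0$. Since charts are $1$-periodic in $s$, they agree near the two ends with \eqref{eq:pairF} and with its translate by $\beta$. The universal cover $\widetilde S$ is a tree of copies of $\widetilde F$ and of strips, so we obtain two smooth $\rho$-equivariant maps $f_1,f_2\colon\widetilde S\to\CP$.

Each $\Phi_r$ is injective on $\R/\Z\times\R$. Hence $f_1(s,t)=f_2(s,t)$ would force $2s\in\Z$ and $b(s)=0$. This cannot happen, because $\varepsilon<1/4$.

The derivatives of $\log\Phi_r$ with respect to $r,s,t$ are periodic in $(s,t)$, hence bounded. The Jacobian of $\log\Phi_r$ is bounded below by a positive constant. The term containing $b'$ in $\partial_s\log f_1$ is a real multiple of $\partial_t\log f_1$, so it does not affect the Jacobian. Evaluating the right-hand sides at the corresponding points, we get
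\[
\operatorname{Jac}(\log f_1)=\operatorname{Jac}(\log\Phi_{s/N})+O(1/N),\qquad
\operatorname{Jac}(\log f_2)=-\operatorname{Jac}(\log\Phi_{s/N})+O(1/N).
\]
For large $N$, $(f_1,f_2)$ is therefore a developing pair. Near $s=N$ it has the form \eqref{eq:model}, after shifting $s$ by $N$. Let $g_0$ be the metric given by \eqref{eq:metric}.

Outside the annulus, $g_0$ is induced by \eqref{eq:pairF}. The pairs $(h_r(z),h_r(\bar z))$ join it there to a Riemannian metric through positive complex metrics. So $w(g_0)$ vanishes on all loops in $F$, which means that it is a multiple of $d^*$.
\end{proof}

\subsection{Changing the winding class}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Only the ``if'' part remains. Cut $(S,g_0)$ along the circle $s=0$ of the annulus in Proposition \ref{prop:glue}. Insert there a \emph{block} $[0,1]\times\R/\Z$, carrying the pair
\[
f_1=E\big(p(s),\,t+c(s)\big),\qquad f_2=E(-s,t).
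\]
Here $p$ and $c$ are smooth real functions such that:
\begin{itemize}
\item $p'>0$, with $p(s)=s$ near $0$ and $p(s)=s+1$ near $1$;
\item $c=1$ near $0$ and near $1$;
\item $c(s_1)\neq0$ and $c(s_2)\neq0$, where $s_j$ is defined by $p(s_j)+s_j=j$.
\end{itemize}
The maps $f_1$ and $f_2$ are local diffeomorphisms with the required orientations, and they match \eqref{eq:model} at both ends. Their ratio is
\[
\xi(s)=f_1/f_2=\exp\big(Lc(s)-2\pi i(p(s)+s)\big).
\]
As $\operatorname{Re}L>0$, it equals $1$ only if $c(s)=0$ and $p(s)+s\in\Z$, and this is excluded. So we obtain a new developing pair on $S$ with the same monodromy.

The insertion does not change the value of $w$ on loops in $F$. Consider a loop that crosses the cylinder once, in the direction $\partial_s$. The value of $w$ on it changes by the winding number of $g(\partial_s,\partial_s)$ across the block. Rotating $\partial_s$ to $\partial_t$, we see that this is the winding number of
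\[
g(\partial_t,\partial_t)=-\frac{4L^2\,\xi}{(\xi-1)^2},\qquad s\in[0,1].
\]
The loop $\xi$ winds $-3$ times around $0$. To find its winding number around $1$, deform $L$ to $1$ within the right half-plane; throughout the deformation the loop avoids $0$ and $1$. The resulting loop meets the positive real axis at $s=0,s_1,s_2$, always clockwise. It does so to the right of $1$ exactly when $c(s)>0$.

Let $k$ be the number of these three points at which $c>0$. Then $\xi$ winds $-k$ times around $1$, and $g(\partial_t,\partial_t)$ winds $2k-3$ times around $0$. Both $k=1$ and $k=2$ can be arranged. So a block can change $w$ by $d^*$ or by $-d^*$, as we choose.

Blocks can be placed one after another, so finitely many of them give a metric with winding class $a$. Inserting further pairs of opposite blocks changes neither $\rho$ nor $a$. On a union of $n$ consecutive blocks, $\log f_1$ induces a $J_1$-conformal map onto a flat cylinder in $\C/L\Z$ whose modulus is proportional to $n$. Thus the extremal length of $d$ in $(S,J_1)$ tends to zero with $n$, and we obtain infinitely many pairwise non-isotopic metrics.
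\end{proof}

\section{Uniqueness and non-uniqueness in a conformal class}\label{sec:uniqueness}

\subsection{Riemannian conformal classes}

The maximum principle does not apply to a complex conformal factor. We replace it by an integration by parts, in the spirit of Obata's argument in conformal geometry.

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
In a local holomorphic coordinate, write $g=\lambda\,dz\,d\bar z$ with $\lambda$ taking values in $\C^*$. The curvature equation is $(\log\lambda)_{z\bar z}=\lambda/2$. Let $\psi=\lambda^{-1/2}$ be a local branch. Then
\[
\frac{\psi_{zz}}{\psi}=\frac14\big((\log\lambda)_z\big)^2-\frac12(\log\lambda)_{zz},
\]
and the curvature equation shows that this function is holomorphic. The function $\bar\lambda$ solves the same equation, so $(\bar\psi)_{zz}/\bar\psi$ is holomorphic too. Writing $\psi=re^{i\theta}$, we obtain the holomorphic function
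\[
q=\frac{\psi_{zz}}{\psi}-\frac{(\bar\psi)_{zz}}{\bar\psi}=\frac{2i}{r^2}\,\partial_z\big(r^2\theta_z\big).
\]

The Riemannian metric $r^{-2}|dz|^2$ and the $1$-form $d\theta$ are defined on all of $S$. Hence so are the vector field $Z=r^2\theta_z\,\partial_{\bar z}$, the quadratic differential $q\,dz^2$, and the $1$-form
\[
\eta=2i\,\bar q\,r^2\theta_z\,d\bar z .
\]
Since $\partial_z\bar q=0$, we have $d\eta=|q|^2r^2\,dz\wedge d\bar z$. Stokes Theorem gives $q=0$.

It follows that $\overline Z$ is a holomorphic vector field. It vanishes because $\mathtt g\ge2$, and so $d\theta=0$. Thus $g=c\,g'$, where $g'$ is Riemannian and $c$ is a constant of modulus one. The curvature of $g'$ equals $-c$. It is real, and negative by Gauss--Bonnet, so $c=1$. Hence $g$ is the hyperbolic metric of the class.
\end{proof}

\subsection{Sliding a real projective structure}

\begin{Lemma}\label{lem:slide}
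Let $f\colon\widetilde S\to\CP$ be a $J$-holomorphic developing map with holonomy in $\PSLR$. Let $V$ be a smooth vector field on $S$ with flow $\phi_\varepsilon$, and use the same notation for their lifts. Assume that:
\begin{itemize}
\item $f(x)\notin\RP$ whenever $V(x)=0$;
\item for each non-constant trajectory of $V$ in $\widetilde S$ there is $B\in\PSLR$ such that $|B\circ f|$ is strictly increasing along it.
\end{itemize}
Then, for every $\varepsilon>0$, $(f,\overline{f\circ\phi_\varepsilon})$ is a developing pair. The conformal class of its metric is $(J,\phi_\varepsilon^*J)$.
\end{Lemma}

\begin{proof}
Elements of $\PSLR$ commute with complex conjugation, so both maps are equivariant for the same representation. Suppose that $f(x)=\overline{f(\phi_\varepsilon x)}$. Then $|Bf(x)|=|Bf(\phi_\varepsilon x)|$ for all $B\in\PSLR$, and the second assumption gives $V(x)=0$. But then $f(x)\in\RP$, against the first assumption.
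\end{proof}

As $\varepsilon\to0$, the classes $(J,\phi_\varepsilon^*J)$ converge smoothly to the Riemannian class $(J,J)$.

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
Grafting by $2\pi$ along a fixed simple closed curve is a homeomorphism of Teichm\"uller space \cite{Tan}. So, for any $J$, there is a $J$-holomorphic developing map $f$ with Fuchsian holonomy and with the following property. On a lift of an annulus $\R/\Z\times[\pi/2,5\pi/2]\subset S$ we have $f(x,y)=\exp(lx+iy)$ with $l>0$, and $f$ takes values in $\Hyp$ outside the lifts of the open annulus.

Let $V=b(y)\partial_x$, where $b$ is smooth, positive on $(\pi/2,5\pi/2)$ and zero elsewhere. Lemma \ref{lem:slide} gives a metric of curvature $-1$ in the class $(J,\phi_\varepsilon^*J)$. It is different from the Bers metric of that class, because $f$ is not injective.
\end{proof}

For the third part we need a single vector field that works for infinitely many projective structures.

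\begin{proof}[Proof of Theorem \ref{thm:B}(3)]
\leavevmode

\step{1}{the surface and the vector field}
Let $Q=[0,1]^2$, and let $O$ be the sphere obtained by doubling $Q$ along its boundary. Put $m=\mathtt g+1\ge3$. Take a cyclic cover of $O$ of degree $m$, totally branched over the four corners, for instance with local monodromies $1,1,-1,-1\in\Z/m$. Its Euler characteristic is $4-2m$, so we may identify it with $S$. Let $J$ be the complex structure pulled back from $O$.

The universal cover $\widetilde S$ is tiled by copies of $Q$, with $2m$ of them around each vertex. The anticonformal reflections in the sides of $Q$ generate the Coxeter group $W$ of a quadrilateral with four angles $\pi/m$. If $W^+$ is its orientation-preserving subgroup, then $\Gamma$ is normal in $W^+$ and $W^+/\Gamma=\Z/m$.

Removing the top and bottom sides from $O$ leaves the flat cylinder $\R/2\Z\times(0,1)$. Consider on it the vector field $e^{-1/(y(1-y))}\partial_x$. Let $V$ be its pull-back to $S$, extended by zero. The coefficient vanishes to infinite order at $y=0,1$. Near a branch point the flat coordinate is $z^{m/2}$, whose derivatives and inverse derivatives have at most polynomial growth. Hence $V$ is smooth on all of $S$. It is invariant under $\Z/m$.

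\step{2}{the projective structures}
For $l>0$, let $R_l\subset\Hyp$ be the hyperbolic quadrilateral with four angles $\pi/m$ that is symmetric about $i\R_+$ and has two sides on the circles $|z|=1$ and $|z|=e^l$. It is the union of four Lambert quadrilaterals, exists for every $l>0$, and depends continuously on $l$. In the coordinate $\log z=x+iy$ it has the form
\[
\{0\le x\le l,\ \ \beta_l(x)\le y\le\pi-\beta_l(x)\},\qquad\text{with }0<\beta_l<\pi/2 .
\]
For an integer $N\ge1$, consider
\[
D_{l,N}=\{0\le x\le l,\ \ \beta_l(x)\le y\le(2N+1)\pi-\beta_l(x)\}.
\]
The extremal distance between the vertical sides of $D_{l,N}$ is continuous in $l$. By comparison with rectangles, it lies between $l/((2N+1)\pi)$ and $l/(2N\pi)$. So it equals $1$ for some $l_N\in[2N\pi,(2N+1)\pi]$. There is then a conformal map $\Theta_N\colon Q\to D_{l_N,N}$ sending the left, right, top and bottom sides to the corresponding ones.

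The map $f_N=\exp\Theta_N$ sends each side of $Q$ into the circle that contains the corresponding side of $R_{l_N}$. By Schwarz reflection it extends to a holomorphic map $f_N\colon\widetilde S\to\CP$. The extension is equivariant under the isomorphism from $W$ onto the reflection group of $R_{l_N}$. It is locally injective along the edges. It is also locally injective at the vertices, where $2m$ angles equal to $\pi/m$ meet. So $f_N$ is a $J$-holomorphic developing map with Fuchsian holonomy.

\step{3}{the hypotheses of Lemma \ref{lem:slide}}
Reflecting $Q$ repeatedly in its vertical sides gives a strip $\Sigma=\R\times[0,1]$ in $\widetilde S$, on which we use the coordinate $\zeta=x+iy$. The $W^+$-translates of $\Sigma$ cover $\widetilde S$, and $W^+$ acts on the values of $f_N$ through $\PSLR$. So it suffices to check the hypotheses on $\Sigma$.

There $f_N=\exp\Theta_N$, where $\Theta_N$ is extended by reflection and satisfies $\Theta_N(\zeta+2)=\Theta_N(\zeta)+2l_N$. The zeros of $V$ in $\Sigma$ are the points of $\partial\Sigma$. At these points $\operatorname{Im}\Theta_N\notin\pi\Z$, so $f_N$ is not real.

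The harmonic function $u=\operatorname{Re}\Theta_N=\log|f_N|$ is strictly increasing along both boundary lines. For $c>0$, the function $u(\zeta+c)-u(\zeta)$ is harmonic, periodic, continuous on $\Sigma$ and positive on $\partial\Sigma$. By the maximum principle it is positive everywhere. Thus $|f_N|$ increases strictly along the non-constant trajectories of $V$.

\step{4}{conclusion}
Fix $\varepsilon>0$. For every $N\ge1$, Lemma \ref{lem:slide} gives a metric $g_N$ of curvature $-1$ in the class $(J,\phi_\varepsilon^*J)$, and this class does not depend on $N$. The element of $\Gamma$ acting on $\Sigma$ by $\zeta\mapsto\zeta+2m$ has monodromy with translation length $2ml_N$. These lengths are distinct, so the monodromies are pairwise non-conjugate.

Finally, the developing pair of $g_N$ is equivariant under $W^+$, so $g_N$ is invariant under $\Z/m$. The invariant part of $H^1(S,\mathbb Q)$ is $H^1(O,\mathbb Q)=0$. Hence $w(g_N)=0$.
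\end{proof}

\begin{Remark}\label{rmk:countable}
On a fixed Riemann surface, a projective structure is determined by its holonomy \cite[Section 1.6]{GKM}. So a metric of curvature $-1$ in a fixed class $(J_1,J_2)$ is determined by its monodromy. That monodromy is the holonomy of projective structures on both $(S,J_1)$ and $(S,-J_2)$, and Baba \cite{Ba1} proved that such characters form a discrete set. Therefore a conformal class contains at most countably many metrics of curvature $-1$. Theorem \ref{thm:B}(3) attains this bound.
\end{Remark}

\section{Pairs of projective structures with the same holonomy}\label{sec:pairs}

Let $f_1,f_2$ be developing maps, for the same representation $\rho$, of two projective structures with opposite orientations. The centralizer of a non-elementary group is trivial, so once $\rho$ is fixed each $f_j$ is unique up to isotopy. By Theorem \ref{thm:pairs}, the pair is realized if and only if there is a diffeomorphism $\phi$ of $S$, isotopic to the identity, such that
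\begin{equation}\label{eq:disjoint}
f_1(x)\neq f_2(\tilde\phi(x))\qquad\text{for all }x\in\widetilde S .
\end{equation}
Here $\tilde\phi$ is the lift of $\phi$ that commutes with $\Gamma$. Since $S$ is compact, \eqref{eq:disjoint} is an open condition in the uniform topology. We may therefore work with homeomorphisms $\phi$, and with developing maps that are only local homeomorphisms.

\subsection{Quasi-Fuchsian holonomy}

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
After conjugating by a homeomorphism of $\CP$, we may assume that $\rho$ is Fuchsian and that $S=\Hyp/\rho(\Gamma)$. By Goldman's classification \cite{Go}, $f_1$ is obtained from $z\mapsto z$ by $2\pi$-grafting along a weighted geodesic multicurve $C_1$. Likewise $f_2$ is obtained from $z\mapsto\bar z$ by grafting along some $C_2$. Either multicurve may be empty. Let $S_1,S_2$ be the grafted surfaces.

Orient the components of $C_1$ and $C_2$, giving opposite orientations to any common component. If $z\in\Hyp$ lies on a lift of $C_j$, let $r_j(z)$ be the closed geodesic ray from $z$ to the forward endpoint of that lift in $\RP$. Otherwise let $r_j(z)=\{z\}$.

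Distinct lifts of closed geodesics have no common endpoint. So $r_1(z)$ is disjoint from the complex conjugate $\overline{r_2(z)}$ for every $z$. The sets $r_j(z)$ have closed graph in $z$. Hence the spherical distance between $r_1(z)$ and $\overline{r_2(z)}$ has a positive lower bound when $z$ ranges over a compact fundamental domain.

Normalize a lift of a component of $C_1$ to be $i\R_+$, with forward endpoint $0$. Grafting inserts along it one or more copies of $\C^*$ cut along $i\R_+$. Let $K$ be a Jordan curve through $1$ that meets every ray from $0$ exactly once. The loops $zK$, for $z\in i\R_+$, foliate $\C^*$, and the foliation is invariant under the stabilizer of the lift. It lifts to a foliation of the inserted piece by arcs. We collapse each arc to the corresponding point $z$.

Doing this equivariantly, and in the same way for $C_2$, we obtain maps $\kappa_j\colon S_j\to S$. Each is a uniform limit of homeomorphisms $\kappa_j^\nu$ compatible with the markings. The curves $K$ can be chosen arbitrarily close to the segment $[0,1]$. For $z$ in the fundamental domain, $f_1(\tilde\kappa_1^{-1}(z))$ then lies in an arbitrarily small neighbourhood of $r_1(z)$, and $f_2(\tilde\kappa_2^{-1}(z))$ in an arbitrarily small neighbourhood of $\overline{r_2(z)}$. By equivariance, we can arrange that
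\begin{equation}\label{eq:fibres}
f_1\big(\tilde\kappa_1^{-1}(z)\big)\cap f_2\big(\tilde\kappa_2^{-1}(z)\big)=\emptyset\qquad\text{for all }z\in\Hyp .
\end{equation}

We claim that $\phi_\nu=(\kappa_2^\nu)^{-1}\circ\kappa_1^\nu$ satisfies \eqref{eq:disjoint} for large $\nu$. Otherwise, translating by $\Gamma$ and passing to a subsequence, we would find points $x,y$ with $\tilde\kappa_1(x)=\tilde\kappa_2(y)$ and $f_1(x)=f_2(y)$. This contradicts \eqref{eq:fibres}.
\end{proof}

\subsection{A fixed point obstruction}

We use the homotopy invariance of the index of a fixed point class \cite[Chapter I]{J}, in the following form. Let $\psi_t$ be a homotopy of self-maps of $S$, with a continuous lift $\tilde\psi_t$ to $\widetilde S$. If $\tilde\psi_0$ has exactly one fixed point, and its index is non-zero, then $\tilde\psi_1$ has a fixed point.

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
\leavevmode

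\step{1}{the first structure}
Let $P$ be a torus with $\mathtt g-1$ holes, and write $P=(\Omega\cap\overline{\Hyp})/G$, where $G$ is a Fuchsian Schottky group with domain of discontinuity $\Omega$. The double $\Omega/G$ has genus $\mathtt g$, and we identify it with $S$. Complex conjugation induces an involution $r$ of $S$ whose fixed set is $\partial P$. Let $f_1\colon\widetilde S\to\Omega$ be the universal covering. Its holonomy $\rho$ has image $G$.

\step{2}{an affine map}
Choose two maximal systems of disjoint essential arcs in $P$ with no isotopy class in common. For instance, let the second be the image of the first under a high power of a pseudo-Anosov map. Their doubles $M_1,M_2$ are pants decompositions of $S$ with no common curve, so together they fill $S$. All their components lift to closed curves in $\Omega$. Represent them by geodesics of the hyperbolic metric of $S$. They are then $r$-invariant and orthogonal to $\partial P$, so $M_1\cap M_2\cap\partial P=\emptyset$.

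We now use Thurston's construction \cite{Th}. Tile $S$, in an $r$-equivariant way, by unit squares dual to the graph $M_1\cup M_2$. This gives a flat metric with cone angles at least $2\pi$. The components of $M_1$ are the cores of horizontal cylinders of height one, and those of $M_2$ are the cores of vertical cylinders of width one. The involution $r$ is an isometry with derivative $\pm\operatorname{diag}(-1,1)$.

Pick $p\in M_1\cap\partial P$. The edge of $M_1\cup M_2$ containing $p$ is reversed by $r$, so $p$ is its midpoint. Thus $p$ is a regular point that lies on the core of a horizontal cylinder and on the boundary of a vertical one.

Let $n>0$ be such that $n/2$ is a multiple of the circumference of every cylinder. Let $T_1$ be the shear $(x,y)\mapsto(x+ny,y)$ on each horizontal cylinder, and let $T_2$ be the shear $(x,y)\mapsto(x,y+nx)$ on each vertical cylinder. Each $T_j$ is the identity on the boundaries and cores of its cylinders. So $\psi=r\circ T_1\circ T_2$ is an affine homeomorphism fixing $p$, with derivative
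\[
\pm\begin{pmatrix}-1&0\\0&1\end{pmatrix}\begin{pmatrix}1&n\\0&1\end{pmatrix}\begin{pmatrix}1&0\\n&1\end{pmatrix}.
\]
This matrix has determinant $-1$ and trace $\mp n^2$. Hence neither $1$ nor $-1$ is an eigenvalue.

\step{3}{the second structure}
The cylinders lift homeomorphically to $\Omega$. So $T_j$ has a lift $\hat T_j$ to $\Omega$ that commutes with $G$ and is the identity on the lifted boundaries and cores. Define $\hat\psi(z)=\overline{\hat T_1\hat T_2(z)}$. This map covers $\psi$, commutes with $G$, reverses the orientation, and fixes a lift $\hat p\in\Omega\cap\RP$ of $p$. Then $f_2=\hat\psi\circ f_1$ develops a projective structure with holonomy $\rho$ and with the opposite orientation.

\step{4}{the obstruction}
Let $\tilde\psi$ be a lift of $\hat\psi$ to $\widetilde S$ fixing a point $\tilde p$ above $\hat p$, so that $f_2=f_1\circ\tilde\psi$. The flat metric on $\widetilde S$ is $\mathrm{CAT}(0)$, and affine homeomorphisms send geodesics to geodesics. If $\tilde\psi$ had a second fixed point, it would preserve the geodesic from $\tilde p$ to that point. It would then preserve the segment of this geodesic that ends at the first vertex of the tiling, or the whole geodesic if it meets no vertex. The derivative would have an eigenvalue $\pm1$, which is false. So $\tilde p$ is the only fixed point of $\tilde\psi$. It is non-degenerate, hence of index $\pm1$.

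For every $\phi$ isotopic to the identity, $\tilde\psi\circ\tilde\phi$ therefore has a fixed point $x$. At this point
\[
f_2(\tilde\phi(x))=f_1(\tilde\psi\tilde\phi(x))=f_1(x).
\]
So \eqref{eq:disjoint} fails for all $\phi$, and the pair is not realized.
\end{proof}

\begin{thebibliography}{GKM}

\bibitem[AB]{AB} L. Ahlfors and L. Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. 72 (1960).

\bibitem[Ba1]{Ba1} S. Baba, \emph{Bers' simultaneous uniformization and the intersection of Poincar\'e holonomy varieties}, Geom. Funct. Anal. 33 (2023); arXiv:2103.04499.

\bibitem[Ba2]{Ba2} S. Baba, \emph{Intersection of holonomy varieties of $\mathbb{C}P^1$-structures}, arXiv:2502.11322.

\bibitem[BE]{BE} F. Bonsante and C. El Emam, \emph{On immersions of surfaces into $SL(2,\C)$ and geometric consequences}, Int. Math. Res. Not. (2022).

\bibitem[Ch]{Ch} V. Chuckrow, \emph{On Schottky groups with applications to Kleinian groups}, Ann. of Math. 88 (1968).

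\bibitem[CDP]{CDP} M. Coornaert, T. Delzant and A. Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem[EaS]{EaS} C. Earle and A. Schatz, \emph{Teichm\"uller theory for surfaces with boundary}, J. Differential Geom. 4 (1970).

\bibitem[E]{E} C. El Emam, \emph{Immersions of surfaces into $\SL$ and into the space of geodesics of Hyperbolic space}, PhD thesis, Universit\`a di Pavia, 2020; arXiv:2012.08473.

\bibitem[ES1]{ES1} C. El Emam and N. Sagman, \emph{Complex affine spheres and a Bers theorem for $\mathrm{SL}(3,\C)$}, arXiv:2406.15287.

\bibitem[ES2]{ES2} C. El Emam and N. Sagman, \emph{Quadratic differentials in Teichm\"uller theory and complex harmonic maps}, arXiv:2610.08885.

\bibitem[GKM]{GKM} D. Gallo, M. Kapovich and A. Marden, \emph{The monodromy groups of Schwarzian equations on closed Riemann surfaces}, Ann. of Math. 151 (2000).

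\bibitem[Go]{Go} W. Goldman, \emph{Projective structures with Fuchsian holonomy}, J. Differential Geom. 25 (1987).

\bibitem[J]{J} B. Jiang, \emph{Lectures on Nielsen fixed point theory}, Contemp. Math. 14, Amer. Math. Soc., 1983.

\bibitem[LF]{LF} T. Le Fils, \emph{Pentagon representations and complex projective structures on closed surfaces}, arXiv:1911.04181.

\bibitem[M]{M} B. Maskit, \emph{A characterization of Schottky groups}, J. Analyse Math. 19 (1967).

\bibitem[Tak]{Tak} L. Takhtajan, \emph{Real projective connections, V. I. Smirnov's approach, and black-hole-type solutions of the Liouville equation}, Theoret. and Math. Phys. 181 (2014).

\bibitem[Tan]{Tan} H. Tanigawa, \emph{Grafting, harmonic maps and projective structures on surfaces}, J. Differential Geom. 47 (1997).

\bibitem[Th]{Th} W. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. 19 (1988).

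\bibitem[W]{W} E. Witten, \emph{A note on complex spacetime metrics}, arXiv:2111.06514.

\end{thebibliography}

\end{document}
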